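\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Difference equations, random tilings and height fluctuations]
{Difference equations, random tilings and height fluctuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Johansson proved that a diagonal of a random domino tiling of the Aztec
diamond carries the Krawtchouk ensemble, and that the height function
along the diagonal is asymptotically Gaussian with logarithmic variance.
We give a short proof of both statements. The variance is obtained
directly from the difference equation of the Krawtchouk polynomials, with
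no contour integrals and no estimates near the arctic circle. The proof
allows any weight on the vertical dominoes.
\end{abstract}

\maketitle

\section{Introduction}

The model for the results below is the Gaussian Unitary Ensemble (GUE).
Its $N$ eigenvalues form a determinantal process whose kernel $K$ is a
projection, so the number $\nu(I)$ of eigenvalues in an interval $I$
satisfies
\begin{equation}\label{gue}
\var\nu(I)=\int_I\int_{\mathbb{R}\setminus I}K(x,y)^2\,dy\,dx.
\end{equation}
For a macroscopic interval, each endpoint in the bulk of the spectrum
contributes $(2\pi^2)^{-1}\log N$ to leading order, and $\nu(I)$ is
asymptotically normal, \cite{CL}, \cite{So}, \cite{Gu}.

Johansson, \cite{Jo}, found the same structure in several discrete
models. We are concerned with his main result on the Aztec diamond, which
has two parts. The particles on a diagonal of a random tiling form the
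Krawtchouk ensemble (theorem 2.2 in \cite{Jo}). Height differences along
the diagonal are asymptotically normal with logarithmic variance, at all
distances that tend to infinity (proposition 2.5 and theorems 2.6 and 2.7
in \cite{Jo}). He derives the first part from two families of
non-intersecting paths. The second part takes most of the work. It uses a
saddle point analysis of the kernel inside, outside and at the edge of the
support, Stirling's formula for the amplitude, and a division of the sum
corresponding to (\ref{gue}) into several regions.

Other work on the kernel also goes through full asymptotics of the
polynomials, by steepest descent, \cite{IS}, or by Riemann--Hilbert
methods, \cite{BKMM}. The central limit theorems in \cite{BD}, \cite{BGG}
and \cite{BG} avoid such asymptotics, but they concern smooth linear
statistics, whose variance is bounded. For fermions in the continuum the
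number variance has been computed by the WKB approximation, \cite{SLMS},
and by Fourier integral operators, \cite{DL}.

In the present paper the asymptotic analysis is replaced by three
observations. First, the exact identity (\ref{second}) shows that all
pairs of points at macroscopic distance together contribute $O(1)$ to the
variance, so the edge never has to be examined. Secondly, the function
$y\mapsto(y-x)K(x,y)$ vanishes at $x$ and nearly solves a second order
difference equation with slowly varying coefficients. It is therefore a
sine wave, and its amplitude is determined by the single entry
$K(x,x+1)$. The amplitudes and initial phases of the polynomials
themselves are never computed. Thirdly, the limit of this one entry can
be read off from the coefficients of the equation.

The tools are known, and what we contribute is their combination. The
third step is the method of Borodin and Olshanski, \cite[sect.~5]{BO}. It
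gives the limit of $K(x,y)$ for fixed $y-x$, which by itself does not
determine the variance. The second step uses a discrete Pr\"uffer variable
as in \cite{KLS}, and is the crudest form of the WKB method for
recurrences, see \cite{Ge}, \cite{Do}. The identity (\ref{second}) is
standard in random matrix theory, see e.g.\ \cite{PS}. To be
self-contained we also derive the Krawtchouk ensemble, in sect.~2.2. The
counting formula used there goes back to \cite{MRR} and
\cite[sect.~4]{EKLP}. Its proof is a shortened, weighted version of the
summation over interlacing particles of Fleming and Forrester, \cite{FF}.

The fluctuation results in \cite{Jo} are for the uniform measure, and the
details for the central diagonal are omitted there. The proof below covers
all weights and includes the central diagonal. One borderline case of the
original statement needs a correction: if an endpoint tends to the arctic
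circle itself, the central limit theorem holds, but the constant stated
for the variance can be wrong. This is shown in remark \ref{edge}.

\section{The Aztec diamond}

\subsection{Basic definitions}

The Aztec diamond $A_n$ consists of the unit lattice squares whose centres
$(X,Y)$ satisfy $|X|+|Y|\le n$. Fix $w>0$. A domino tiling with $v$
vertical dominoes has {\it weight} $w^v$, and we pick a tiling of $A_n$
with probability proportional to its weight. Put
\[
p=\frac{w^2}{1+w^2},\qquad q=1-p.
\]

The {\it position} of the square with centre $(X,Y)$ is $(n-X+Y)/2$. The
white diagonal $W_r$, $1\le r\le n$, consists of the squares with
$X+Y=n+1-2r$; their positions are $0,1,\dots,n$. The black diagonal $B_r$,
$0\le r\le n$, consists of those with $X+Y=n-2r$; their positions are
$\frac12,\frac32,\dots,n-\frac12$. The diagonals come in the order
$B_0,W_1,B_1,\dots,W_n,B_n$. A domino joins a position $y$ on one diagonal
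to a position $y'$ on the next, where $y'=y+\frac12$ if it is horizontal
and $y'=y-\frac12$ if it is vertical. In both cases it contributes to the
weight the factor
\begin{equation}\label{weight}
w^{1/2+y-y'}.
\end{equation}
A square of $W_r$ is a {\it particle} if its domino extends into $B_r$.
These are the zig-zag particles of \cite{Jo}. With $r$ fixed, let $\nu(I)$
be the number of particles on $W_r$ with positions in $I$.

The {\it height function} $H$ is defined on the lattice vertices, up to a
constant, by the following rule. Along a directed edge that does not
bisect a domino, $H$ increases by $1$ if the square to the left is black
and decreases by $1$ if it is white. Put
\[
V_m=(n+1-r-m,\,m-r),\qquad 0\le m\le n+1,
\]
which is the point $Q^r_{n+1-m}$ of \cite{Jo}. The square of $W_r$ at
position $x$ has upper left corner $V_{x+1}$ and lower right corner $V_x$.
If it is a particle, we can walk along its top and right sides, and
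$H(V_x)-H(V_{x+1})=2$. Otherwise we can walk along the other two sides,
and the difference is $-2$. Hence, for $m'<m$,
\begin{equation}\label{height}
H(V_{m'})-H(V_m)=4\nu(I)-2(m-m'),\qquad I=\{m',\dots,m-1\}.
\end{equation}

\subsection{The Krawtchouk ensemble}

We list the elements of a finite set $h$ in increasing order, and write
$|h|=\sum_i h_i$ and $\Delta(h)=\prod_{i<j}(h_j-h_i)$. The sign $\propto$
means equality up to a positive factor depending only on $n$, $r$ and $w$.

\begin{theorem}\label{kraw}
There are exactly $r$ particles on $W_r$. The probability that they occupy
the $r$-element set $h\subset\{0,\dots,n\}$ is given by the Krawtchouk
ensemble,
\begin{equation}\label{ensemble}
\mathbb{P}[h]\propto\Delta(h)^2\prod_{x\in h}\binom nx p^xq^{n-x}.
\end{equation}
\end{theorem}

\begin{proof}
The particles occupy $h$ precisely when the tiling splits into a tiling of
\[
R_r(h)=B_0\cup W_1\cup\dots\cup B_{r-1}\cup(W_r\setminus h)
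\]
and a tiling of the rest of $A_n$. Counting the black and white squares in
$R_r(h)$ shows that $h$ must have $r$ elements. Let $Z_r(h)$ be the total
weight of the tilings of $R_r(h)$. We show by induction, starting from
$Z_0(\emptyset)=1$, that
\begin{equation}\label{half}
Z_r(h)\propto w^{|h|}\Delta(h).
\end{equation}

Consider a tiling of $R_{r+1}(h)$, where $h=\{h_0<\dots<h_r\}$. The
squares of $B_r\cup W_{r+1}$ form a chain with positions
$0,\frac12,1,\dots,n$, which the removal of $h$ cuts into pieces. Each
white square must be paired within its own piece. This forces the tiling
of the two end pieces. The piece between $h_{i-1}$ and $h_i$ has one
surplus black square $u_i$. It can be any of the black squares of the
piece, and its choice forces the rest of the piece. The square $u_i$ is
paired with $g_i=u_i\pm\frac12$ in $W_r$, and what remains is a tiling of
$R_r(g)$. The $g_i$ are weakly increasing and must be distinct, but we may
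allow coincidences since they give $\Delta(g)=0$.

By (\ref{weight}), the dominoes covering $B_r$ have weight
$\propto w^{|g|-2|u|+|h|}$. Using $\Delta(g)=\det(g_i^{j-1})$ and summing
row by row, we get
\[
Z_{r+1}(h)\propto w^{|h|}\sum_{u,g}w^{2|g|-2|u|}\Delta(g)
=w^{|h|}\det\bigl(F_j(h_i)-F_j(h_{i-1})\bigr)_{i,j=1}^r,
\]
where $F_j$ is a polynomial of degree $j$ with
$F_j(x+1)-F_j(x)=w(x+1)^{j-1}+w^{-1}x^{j-1}$. With $F_0=1$, the last
determinant equals $\det(F_j(h_i))_{i,j=0}^r\propto\Delta(h)$. This proves
(\ref{half}).

Now let $h$ have $r$ elements and put $h^c=\{0,\dots,n\}\setminus h$. A
half turn maps the complement of $R_r(h)$ onto $R_{n+1-r}(n-h^c)$, so
\[
\mathbb{P}[h]\propto Z_r(h)Z_{n+1-r}(n-h^c)
\propto w^{2|h|}\Delta(h)\Delta(h^c).
\]
If $\Pi=\prod_{x\in h,\,y\in h^c}|x-y|$, then
$\Delta(h)\Delta(h^c)\Pi=\Delta(\{0,\dots,n\})$ and
$\Delta(h)^2\Pi=\prod_{x\in h}x!\,(n-x)!$. Dividing gives
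$\Delta(h^c)\propto\Delta(h)\prod_{x\in h}\binom nx$, and (\ref{ensemble})
follows since $w^2=p/q$.
\end{proof}

For $0\le k,x\le n$, the normalized Krawtchouk functions are
\[
\phi_k(x)=\left[\binom nk\binom nx\Bigl(\frac pq\Bigr)^{k+x}q^n\right]^{1/2}
{}_2F_1(-k,-x;-n;1/p)=\phi_x(k).
\]
The last factor is a polynomial of degree $k$ in $x$. We quote only the
classical orthogonality relation and difference equation,
\cite[sect.~9.11]{KoLS}. They say that $\phi_0,\dots,\phi_n$ is an
orthonormal basis of $\ell^2(\{0,\dots,n\})$ and that $J\phi_k=k\phi_k$,
where
\begin{gather}
(Jf)(x)=b_xf(x)-a_{x+1}f(x+1)-a_xf(x-1),\label{J}\\
a_x=\sqrt{pq\,x(n+1-x)},\qquad b_x=p(n-x)+qx.\notag
\end{gather}
The {\it Krawtchouk kernel} $K(x,y)=\sum_{k<r}\phi_k(x)\phi_k(y)$ is thus
the spectral projection of $J$ for $(-\infty,r)$. By the symmetry in $k$
and $x$ we also have
$x\phi_k(x)=b_k\phi_k(x)-a_{k+1}\phi_{k+1}(x)-a_k\phi_{k-1}(x)$, and
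telescoping gives the Christoffel--Darboux formula
\begin{equation}\label{CD}
(y-x)K(x,y)=a_r\bigl(\phi_r(x)\phi_{r-1}(y)-\phi_{r-1}(x)\phi_r(y)\bigr).
\end{equation}
Squaring this and using the orthonormality, we find
\begin{equation}\label{second}
\sum_{x,y}(y-x)^2K(x,y)^2=2a_r^2\le n^2.
\end{equation}

By row operations, (\ref{ensemble}) is proportional to the square of
$\det(\phi_k(x))_{k<r,\,x\in h}$. These squares sum to $1$ by the
Cauchy--Binet formula, which also gives
\[
\mathbb{E}[\lambda^{\nu(I)}]=\det(1+(\lambda-1)G),\qquad
G=\Bigl(\sum_{x\in I}\phi_j(x)\phi_k(x)\Bigr)_{j,k=0}^{r-1}.
\]
Both $G$ and $1-G$ are Gram matrices, so the eigenvalues of $G$ lie in
$[0,1]$. Hence, as in \cite{HKPV}, $\nu(I)$ has the law of a sum of
independent Bernoulli variables with these eigenvalues as means, and
\begin{equation}\label{var}
\var\nu(I)=\tr G(1-G)=\sum_{x\in I}\sum_{y\notin I}K(x,y)^2.
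\end{equation}

\subsection{Fluctuations in the Krawtchouk ensemble}

Put
\[
a(t)=\sqrt{pq\,t(1-t)},\quad b(t)=p(1-t)+qt,\quad
U_t=\bigl(b(t)-2a(t),\,b(t)+2a(t)\bigr).
\]
The polynomial
\[
4pq\,t(1-t)-(b(t)-s)^2=2(q-p)st+2p(s+t)-s^2-t^2-p^2
\]
is symmetric in $s$ and $t$. Therefore $U_t\subset(0,1)$, and
\begin{equation}\label{dual}
|b(s)-t|<2a(s)\quad\text{for } s\in U_t.
\end{equation}

From now on $I=\{m',\dots,m-1\}$ with $0\le m'<m\le n+1$, and as
$n\to\infty$,
\begin{equation}\label{regime}
r/n\to t\in(0,1),\quad m/n\to\beta,\quad m'/n\to\beta',\quad
L=m-m'\to\infty.
\end{equation}
We call the endpoint $m$ {\it temperate} if $\beta\in U_t$. We call it
{\it frozen} if $\beta$ is outside the closure of $U_t$, or if
$m\in\{0,n+1\}$ for all $n$. The same terms apply to $m'$.

\begin{proposition}\label{prop}
Assume \eqref{regime} and that one endpoint is temperate. Then
$\var\nu(I)\to\infty$. If the other endpoint is temperate or frozen, then
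\begin{equation}\label{limit}
\frac{\var\nu(I)}{\log L}\to\frac{\xi}{\pi^2},
\end{equation}
with $\xi=1$ in the first case and $\xi=1/2$ in the second.
\end{proposition}

The fluctuation theorem is an immediate consequence.

\begin{theorem}\label{main}
Assume \eqref{regime} and that one endpoint is temperate. Then
\begin{equation}\label{clt}
\frac{\nu(I)-\mathbb{E}[\nu(I)]}{\sqrt{\var\nu(I)}}\Rightarrow N(0,1).
\end{equation}
If the other endpoint is temperate or frozen, and $\xi$ is as above, then
\begin{equation}\label{hclt}
\frac{H(V_{m'})-H(V_m)-\mathbb{E}[H(V_{m'})-H(V_m)]}
{4\sqrt{\xi\pi^{-2}\log L}}\Rightarrow N(0,1).
\end{equation}
\end{theorem}

\begin{proof}
Sums of independent Bernoulli variables whose variance tends to infinity
satisfy Lindeberg's condition. This gives (\ref{clt}), and (\ref{hclt})
follows by (\ref{height}) and (\ref{limit}).
\end{proof}

For $w=1$ we have $U_t=(\frac12-\sqrt{t(1-t)},\frac12+\sqrt{t(1-t)})$, and
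these are proposition 2.5 and theorems 2.6 and 2.7 of \cite{Jo}, with the
correction in remark \ref{edge}.

To prove proposition \ref{prop} we need to know the kernel near an
endpoint of $I$. We state this as a lemma and prove it last. Let
$S\subset U_t$ be a compact interval of positive length. By (\ref{dual}),
for large $n$ and integers $x\le y$ in $nS$ we can define
$\theta_x\in(0,\pi)$ and $\psi(x,y)$ by
\[
\cos\theta_x=\frac{b(x/n)-r/n}{2a(x/n)},\qquad
\psi(x,y)=\sum_{x<j\le y}\theta_j.
\]
Moreover, $\sin\theta_x$ is bounded away from $0$ and
$\theta_x-\theta_{x-1}=O(1/n)$. Here and below, estimates hold for large
$n$, uniformly in $x$ and $y$.

\begin{lemma}\label{lem}
Let $r/n\to t\in(0,1)$, and let $S$ be as above.
\begin{itemize}
\item[(i)] Put $c_x=K(x,x+1)/\sin\theta_x$. For $x<y$ in $nS$,
\[
(y-x)K(x,y)=c_x\sin\psi(x,y)+O\Bigl(\frac{y-x}n\Bigr).
\]
\item[(ii)] $c_x\to1/\pi$, uniformly for $x\in nS$.
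\item[(iii)] Fix $\epsilon>0$. If $x/n$ has distance at least $\epsilon$
from $U_t$ and $y\neq x$, then $K(x,y)=O(1/n)$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of proposition \ref{prop}]
By (\ref{var}), $\var\nu(I)=\Sigma+\Sigma'$, where
\[
\Sigma=\sum_{x\in I}\sum_{y\ge m}K(x,y)^2,\qquad
\Sigma'=\sum_{x\in I}\sum_{y<m'}K(x,y)^2.
\]
The range of the projection $K$ consists of the polynomials of degree less
than $r$ multiplied by $[\binom nxp^xq^{n-x}]^{1/2}$. So the reflection
$x\mapsto n-x$ turns $K$ into the kernel with $p$ and $q$ interchanged,
for which $U_t$ becomes $1-U_t$, and it interchanges the two sums. It is
therefore enough to show that $\Sigma/\log L\to1/(2\pi^2)$ if $m$ is
temperate, and that $\Sigma=O(1)$ if $m$ is frozen.

If $m=n+1$ the sum is empty. In the remaining cases choose $\delta>0$ so
that $S=[\beta-2\delta,\beta+2\delta]$ either lies in $U_t$ or has
positive distance from it, and put $D=\lfloor\delta n\rfloor$. By
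(\ref{second}), the terms with $y-x>D$ contribute at most $n^2/D^2=O(1)$.
In all other terms $x,y\in nS$. If $m$ is frozen, they contribute $O(1)$
by part (iii) of the lemma.

Let $m$ be temperate. Write $x=m-j$ and $y=x+d$, so that
$1\le j\le\min(L,D)$ and $j\le d\le D$. For fixed $x$, the bounded
sequence $T_y=\sin(2\psi(x,y)+\theta_y)/(2\sin\theta_y)$ satisfies
\[
T_{y-1}=\frac{\sin(2\psi(x,y)-\theta_y)}{2\sin\theta_y}+O(1/n)
=T_y-\cos2\psi(x,y)+O(1/n).
\]
Parts (i) and (ii) of the lemma and $2\sin^2\psi=1-\cos2\psi$ now give
\[
K(x,y)^2=\frac{c_x^2}{2}\Bigl(\frac1{d^2}-\frac{T_y-T_{y-1}}{d^2}\Bigr)
+O\Bigl(\frac1{nd}\Bigr).
\]
Each $d$ occurs for at most $d$ values of $j$, so the error terms add up
to $O(1)$. Summation by parts gives
$\sum_{d=j}^D(T_{x+d}-T_{x+d-1})/d^2=O(j^{-2})$, and
$\sum_{d=j}^Dd^{-2}=j^{-1}+O(j^{-2}+D^{-1})$. Consequently
\[
\Sigma=\sum_{j=1}^{\min(L,D)}\frac{c_{m-j}^2}{2j}+O(1)
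=\Bigl(\frac1{2\pi^2}+o(1)\Bigr)\log L,
\]
by (ii) and because $\log\min(L,D)=\log L+O(1)$.
\end{proof}

\begin{proof}[Proof of lemma \ref{lem}]
(i) For a real function $f$ and $x\in nS$, put
\[
z_x=z_x(f)=\frac{f(x+1)-e^{-i\theta_x}f(x)}{\sin\theta_x}.
\]
Then $\im z_x=f(x)$, and $|z_x|^2$ is comparable to $f(x)^2+f(x+1)^2$.
Take $f=\sqrt{a_r}\,\phi_k$ with $k=r-1$ or $k=r$. Both $a_x$ and
$a_{x+1}$ equal $na(x/n)+O(1)$, so the equation $Jf=kf$ reads
\[
f(x+1)=2\cos\theta_x\,f(x)-f(x-1)+O\Bigl(\frac{|f(x)|+|f(x-1)|}n\Bigr).
\]
Subtract $e^{-i\theta_x}f(x)$ from both sides, divide by $\sin\theta_x$
and use $\theta_x-\theta_{x-1}=O(1/n)$. The result is
\begin{equation}\label{rotate}
z_x=e^{i\theta_x}z_{x-1}\bigl(1+O(1/n)\bigr).
\end{equation}
Since $nS$ contains at most $n$ integers, all the $|z_x|$, $x\in nS$, are
within a constant factor of each other. Their number is of order $n$, and
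$\sum|z_x|^2=O(\|f\|^2)=O(a_r)=O(n)$. Hence $z_x=O(1)$, and in particular
$f(x)=O(1)$. Iterating (\ref{rotate}) and taking imaginary parts, we get
\begin{equation}\label{wave}
f(y)=\im\bigl(e^{i\psi(x,y)}z_x(f)\bigr)+O\Bigl(\frac{y-x}n\Bigr).
\end{equation}
Now fix $x$ and put $g(y)=(y-x)K(x,y)$. By (\ref{CD}), $g$ is a linear
combination of our two functions $f$ with bounded real coefficients, so
(\ref{wave}) holds for $g$ too. As $g(x)=0$ and $g(x+1)=K(x,x+1)$, we have
$z_x(g)=c_x$. This proves (i).

(ii) By compactness it suffices to consider a sequence along which
$x/n\to s\in S$. Then $\theta_x\to\theta\in(0,\pi)$, where
$2a(s)\cos\theta=b(s)-t$. The matrix $M=(J-r)/n$ has spectrum in $[-1,1]$,
and $K$ is its spectral projection for $(-\infty,0)$. By (\ref{J}), the
entries of $M$ at bounded distance from $(x,x)$ converge to those of the
doubly infinite Toeplitz matrix with symbol
\[
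\sigma(\omega)=2a(s)(\cos\theta-\cos\omega).
\]
Let $e_0,\dots,e_n$ be the standard basis and $v_\pm=e_x\pm e_{x+1}$.
Since $M$ is tridiagonal, for each fixed $\ell\ge0$,
\[
\langle v_\pm,M^\ell v_\pm\rangle\to
\frac1\pi\int_{-\pi}^\pi\sigma(\omega)^\ell(1\pm\cos\omega)\,d\omega.
\]
So the spectral measure of $M$ at $v_\pm$ converges weakly to the image of
$\pi^{-1}(1\pm\cos\omega)\,d\omega$ under $\sigma$. The limit has no atom
at $0$, and $\sigma(\omega)<0$ exactly when $|\omega|<\theta$. Thus
\[
4K(x,x+1)=\langle v_+,Kv_+\rangle-\langle v_-,Kv_-\rangle
\to\frac2\pi\int_{-\theta}^\theta\cos\omega\,d\omega=\frac4\pi\sin\theta.
\]

(iii) Let $k=r-1$ or $k=r$, and put $\ell=\lfloor\sqrt n\rfloor$. The
vector $(J/n-b(t))^\ell e_k$ involves only the submatrix of $J/n-b(t)$
with indices within $\ell$ of $k$. This submatrix has entries $o(1)$ on
the diagonal and $-a(t)+o(1)$ next to it, so its norm is at most
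$2a(t)+o(1)$. Since $\phi_k(x)=\langle\phi_x,e_k\rangle$ and
$J\phi_x=x\phi_x$,
\[
|x/n-b(t)|^\ell\,|\phi_k(x)|
=\bigl|\langle\phi_x,(J/n-b(t))^\ell e_k\rangle\bigr|
\le(2a(t)+o(1))^\ell.
\]
Here $|x/n-b(t)|\ge2a(t)+\epsilon$, so $|\phi_k(x)|\le e^{-c\sqrt n}$ for
some $c>0$. Now (iii) follows from (\ref{CD}), because $a_r\le n$ and
$|\phi_k(y)|\le1$.
\end{proof}

\begin{remark}\label{edge}
Proposition 2.5 and theorem 2.7 of \cite{Jo}, read literally, assert the
value $\xi=1/2$ also when $\beta\in U_t$ and $\beta'$ is an endpoint of
$U_t$. In that case no value of $\xi$ is correct for all sequences. Take
$r=\lfloor tn\rfloor$ and $m=\lfloor\beta n\rfloor$, let $\beta'$ be the
left endpoint of $U_t$, and choose $\beta_j\downarrow\beta'$ in
$(\beta',\beta)$. For each fixed $j$, (\ref{limit}) holds with $\xi=1$ for
$m'=\lfloor\beta_jn\rfloor$. It therefore still holds with $\xi=1$ if
$j=j(n)\to\infty$ slowly enough, although now $m'/n\to\beta'$. Approaching
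$\beta'$ slowly from the left, or taking $m'=0$ if $\beta'=0$, gives
$\xi=1/2$ instead. The variance in GUE depends in a similar way on the
distance to the edge, \cite{Gu}. The convergence (\ref{clt}), which is
theorem 2.6 of \cite{Jo}, was proved above for all these sequences.
\end{remark}

\end{document}
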